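\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nn}{\notag}

\begin{document}

\title{\bf Attraction and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine exactly when the attractor equations obtained from equivariant localization are realized by a supersymmetric spindle horizon, for the $D=4$ and $D=5$ STU models coupled to the charged hyperscalar of the mABJM and Leigh--Strassler vacua. The Lagrange multiplier of the hyperscalar constraint turns out to be the horizon average of a positive function, and we prove that its positivity is the only condition missing from the extremization principle. This gives a polynomial inequality in the magnetic fluxes that is necessary and sufficient for existence, and the solution is then unique. As consequences we prove three statements that have so far rested on numerical evidence: there are no hyperscalar spindles in the twist class, a hyperscalar spindle exists precisely when the STU spindle with the same fluxes has a relevant hyperscalar mode, and its entropy or central charge is strictly smaller than that of the STU spindle.
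\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Equivariant localization \cite{BGS} computes observables of supersymmetric solutions from data at the fixed points of the R-symmetry Killing vector. In \cite{LA} it was applied to near horizon geometries $AdS_2\times\Sigma$ and $AdS_3\times\Sigma$, with $\Sigma$ a spindle \cite{spindle,accel}. The result is an extension of the attractor mechanism, in which the entropy or central charge is a critical value of a sum of two gravitational blocks \cite{blocks}. That result is conditional, since one has to assume that the solution exists. For the STU models the assumption can be tested against explicit solutions \cite{FGS,Couzens}. Once a charged hyperscalar is switched on, the solutions are known only numerically, except for special fluxes where they reduce to solutions of minimal gauged supergravity \cite{LS,Suh}.

Here we solve the existence problem for both of the hypermultiplet models treated in \cite{LA}. Each is an STU model coupled to one complex scalar $z=\tanh\frac{\rho}{2}\,\ex^{\ii\theta}$. The $D=5$ model contains the Leigh--Strassler vacuum, and the $D=4$ model contains the mABJM vacuum.

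The closest earlier work is that of Arav, Gauntlett, Roberts and Rosen in $D=5$ \cite{AGRR}, and of the same authors with Park in $D=4$ \cite{AGPRR}. These papers extend \cite{LA} by letting $z$ vanish at the poles of the spindle, and they find that the extremization problem can then have a critical point with all of the expected signs but no corresponding solution. On the basis of numerical integration they propose an ``RG scenario'', according to which a hyperscalar spindle exists if and only if the STU spindle with the same fluxes has a relevant hyperscalar mode. They find no solutions in the twist class, in line with a conjecture made for $D=4$ in \cite{LA}. They also observe that the hyperscalar lowers the entropy in every example, and \cite{AGPRR} notes the lack of a general argument for this. We will prove all of these statements.

To describe the results, let $\Sigma$ have poles modelled on $\mathbb{R}^2/\Z_{n_N}$ and $\mathbb{R}^2/\Z_{n_S}$. There are $d=8-D$ gauge fields, with magnetic fluxes $\p^I$, $I=0,\dots,d-1$. The hyperscalar has charges $\zeta_0=-1$ and $\zeta_i=1$ for $i\ge1$. By a \emph{hyperscalar spindle} we mean a supersymmetric $AdS_{D-2}\times\Sigma$ solution within the ansatz of \cite{LA}, smooth in the orbifold sense, with $z\not\equiv0$. No symmetry of $\Sigma$ is assumed. Let $E_1,E_2,E_3$ be the elementary symmetric polynomials in $\p^1,\p^2,\p^3$, where $\p^3\equiv0$ for $D=5$, and write $\gamma=1/(n_Nn_S)$. We prove the following.

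\begin{enumerate}[(I)]
\item Every hyperscalar spindle is in the anti-twist class. After choosing the orientation and the labels of the poles, its fluxes obey
\begin{equation}\label{data}
\p^I>0\,,\qquad \sum_I\p^I=\frac1{n_N}-\frac1{n_S}\,,\qquad \sum_I\zeta_I\p^I=\frac{r}{n_S}\,,\qquad r\in\Z_{\ge0}\,.
\end{equation}
The hyperscalar vanishes to order $r$ at the south pole and is non-zero elsewhere.

\item Given \eqref{data}, a hyperscalar spindle exists if and only if
\begin{equation}\label{criterion}
\big(2E_2-r\gamma\big)\big(2\p^0E_1+(r+2)\gamma\big)>4\p^0E_3\,.
\end{equation}
It is then unique, up to diffeomorphisms and gauge transformations.

\item Given \eqref{data}, the inequality \eqref{criterion} holds if and only if the STU spindle with the same fluxes has a relevant hyperscalar mode, vanishing to orders $(0,r)$ at the two poles. No other supersymmetric hyperscalar mode of an STU spindle is relevant.

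\item Define
\begin{align}\label{Zdef}
\Theta(\tau)&=\gamma(1-r\tau)+(1-\tau^2)\p^0E_1+(1+\tau)^2E_2\,,\nn\\
\Pi(\tau)&=(1-\tau)(1+\tau)^3\p^0E_3\,,\qquad Z(\tau)=\tfrac12\Big(\Theta+\sqrt{\Theta^2-4\Pi}\Big)\,,
\end{align}
and let $Z_*$ be the maximum of $Z$ on $0\le\tau\le\frac12$. The hyperscalar spindle has
\begin{equation}\label{answer}
S_{\rm BH}=\frac{\pi}{G_4}\sqrt{\frac{\p^0\p^1\p^2\p^3}{Z_*}}\quad(D=4)\,,\qquad
c_{2d}=\frac{3\pi}{2G_5}\,\frac{\p^0\p^1\p^2}{Z_*}\quad(D=5)\,.
\end{equation}
The same formulae with $Z(0)$ in place of $Z_*$ give the STU values, and $Z_*>Z(0)$.
\end{enumerate}

For $r=0$ the inequality \eqref{criterion} is automatic. Thus all of the Leigh--Strassler and mABJM spindles anticipated in \cite{LS,Suh,LA} exist, and the formulae of \cite{LA} for these models hold unconditionally. We do not need to quantize the fluxes beyond \eqref{data}. A smooth uplift on $S^5$ or $S^7$ requires further arithmetic conditions on the data, which are given in \cite{FGS,AGRR,AGPRR}.

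The proof turns on the meaning of $\tau$. In the extremization problem it is the Lagrange multiplier of the constraint due to the hyperscalar. In a solution it equals the average of $\sinh^2\frac\rho2$ over the horizon, and so it must be positive. Conversely, when $\tau>0$ we construct the solution by reducing the BPS equations to one second order ODE, which obeys a comparison principle. Keeping a multiplier as a parameter that interpolates between two fixed points is an idea of Kutasov for $a$-maximization \cite{Kutasov}, and such multipliers were related to supergravity data for $AdS_5$ vacua by Tachikawa \cite{Tachikawa}. Describing a charged scalar through the failure of the STU harmonic functions to be linear is familiar from AdS bubbles \cite{CLP}.

The paper is organized as follows. In section \ref{sec:model} we give the local solution and the conditions at the poles, and prove (I). Section \ref{sec:ext} solves the extremization problem and section \ref{sec:exist} constructs the solutions, which together prove (II) and (IV). Section \ref{sec:modes} proves (III) and gives examples, and section \ref{sec:disc} contains some discussion. The Killing spinor equations are analysed in appendix \ref{app}.

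\section{STU models with a hyperscalar}\label{sec:model}

The two models of \cite{LA} can be treated together. Set $g=\frac12(D-3)$, so that $gd=D-2=2g+1$. The bosonic Lagrangian is
\begin{align}\label{lag}
\mathcal{L}=\frac{\sqrt{-\det g_{\mu\nu}}}{16\pi G_D}\Big[R-\mathcal{V}&-\frac12\sum_{i}(\partial\varphi^i)^2-\frac14\sum_I(X^I)^{-2}(F^I)^2\nn\\
&-\frac12(\partial\rho)^2-\frac12\sinh^2\!\rho\,(D\theta)^2\Big]\,.
\end{align}
Here $\log X^I=\sum_i\varsigma_{Ii}\varphi^i$, with $\sum_I\varsigma_{Ii}=0$ and $\sum_i\varsigma_{Ii}\varsigma_{Ji}=\delta_{IJ}-\frac1d$. Repeated indices $I$ are not summed, and a dot denotes contraction over $I$. We define
\begin{equation}
s=\sinh^2\frac\rho2\,,\qquad w_I=1+\zeta_Is\,,\qquad W=g\,w\cdot X\,,\qquad D\theta=\dd\theta-g\,\zeta\cdot A\,.
\end{equation}
The potential $\mathcal V=2\sum_i(\partial_{\varphi^i}W)^2+2(\partial_\rho W)^2-\frac{D-1}{D-2}W^2$ is then
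\begin{equation}\label{pot}
\mathcal V=g^2\Big[2\sum_I(w_IX^I)^2-2(w\cdot X)^2+\tfrac12\sinh^2\!\rho\,(\zeta\cdot X)^2\Big]\,.
\end{equation}
Our index $I=0$ is $I=3$ in the $D=5$ model of \cite{LA}. In $D=4$ our $\zeta_I$ are $-2$ times the charges used there, and the real superpotential used there is $-W$.

\subsection{The $AdS$ ansatz}

We take
\begin{equation}
\dd s_D^2=\ex^{2\lambda}\big[\dd s^2(AdS_{D-2})+\dd s^2(\Sigma)\big]\,,
\end{equation}
with unit radius $AdS_{D-2}$, and with $\lambda$, the scalars and the gauge fields defined on $\Sigma$. The Killing spinor is the product of a Killing spinor on $AdS_{D-2}$ with $\ex^{\lambda/2}\chi$, where $\chi$ is a unit spinor on $\Sigma$. Its bilinears include the function $P=\chi^\dagger\gamma_3\chi$ and the R-symmetry Killing vector $\xi$, with $\|\xi\|^2=1-P^2$. We introduce
\begin{gather}
H_I=\frac{\ex^{2g\lambda}}{X^I}\,,\qquad H=\prod_IH_I=\ex^{2(D-2)\lambda}\,,\nn\\
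y=-P\sqrt H\,,\qquad Y=H-y^2\,,\qquad x^I=\frac{y}{H_I}\,.\label{defs}
\end{gather}
The $x^I=-P\ex^\lambda X^I$ are the equivariant completions of the field strengths used in \cite{LA}.

Appendix \ref{app:zero} shows that $\xi$ cannot vanish identically on a hyperscalar spindle. It therefore generates a rotation with two fixed points, the poles. We write $\xi=gb\,\partial_\phi$, where $\phi$ has period $2\pi$ and $b>0$. Away from the poles, appendix \ref{app:local} shows that the general supersymmetric solution is
\begin{gather}
\dd s^2(\Sigma)=\frac1{g^2}\Big[\frac{\dd y^2}{4Y}+\frac{Y}{H}\frac{\dd\phi^2}{b^2}\Big]\,,\qquad \vol=\frac{\dd\phi\wedge\dd y}{2g^2b\sqrt H}\,,\nn\\
H_I=y+k_I+\zeta_Iu(y)\,,\qquad gF^I=\frac1b\,\dd\phi\wedge\dd x^I\,,\qquad D\theta=\frac{\zeta\cdot x}{b}\,\dd\phi\,.\label{local}
\end{gather}
Here the $k_I$ are constants. Regarding $Y=Y(y,u)$ as a polynomial in two variables, with partial derivatives $Y_y$ and $Y_u$, the function $u$ obeys
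\begin{equation}\label{ode}
u'=s\,,\qquad s'=-s(1+s)\,\frac{Y_u}{Y}\,,
\end{equation}
where a prime is the total derivative with respect to $y$. The STU solutions have $s\equiv0$, and for them the condition on $D\theta$ is absent. Otherwise $s>0$ away from the poles. The combinations of the $k_I$ that are invariant under shifts of $u$ are the conserved charges used in \cite{LS,AGRR,AGPRR}.

The coordinate $y$ ranges over an interval $[y_N,y_S]$. The fluxes and the normalized area are
\begin{equation}\label{fluxarea}
\p^I\equiv\frac{g}{2\pi}\int_\Sigma F^I=\frac{x^I_S-x^I_N}{b}\,,\qquad
\cS\equiv\frac{g^2}{\pi}\int_\Sigma\ex^{(D-2)\lambda}\,\vol=\frac{y_S-y_N}{b}\,.
\end{equation}
The entropy in $D=4$ is $S_{\rm BH}=\pi\cS/G_4$, and the central charge in $D=5$ is $c_{2d}=3\pi\cS/2G_5$.

\subsection{Conditions at the poles}\label{sec:poles}

At a pole $j=N,S$ we have $P=\pm1$, so $Y=0$ and $y_j\ne0$. Since $\|\dd y\|=2g\sqrt H\|\xi\|$, both $|y-y_j|$ and $Y=H\|\xi\|^2$ vanish exactly quadratically in the distance from the pole. Smooth invariant functions on $\Sigma$ are therefore smooth functions of $y$ on the closed interval, and $Y$ has simple zeros, with $Y'(y_N)>0>Y'(y_S)$. Using $H=y^2$ at the poles, and reading off the cone angles from \eqref{local}, we find
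\begin{equation}\label{cone}
Y'(y_j)=y_j\,(w\cdot x_j-2)\,,\qquad Y_u|_j=y_j\,\zeta\cdot x_j\,,\qquad |w\cdot x_j-2|=\frac b{n_j}\,.
\end{equation}

Let $v=|z|^2=s/(1+s)$. Equation \eqref{ode} says that $(\log v)'=-Y_u/Y$. Hence $v$ is $|y-y_j|^{r_j}$ times a smooth positive function, where $r_j=-Y_u/Y'$ at the pole. Smoothness of $v$ requires $r_j\in\Z_{\ge0}$. If $r_j>0$ then $s=0$ at the pole, and if $r_j=0$ then $\zeta\cdot x_j=0$. In both cases $w\cdot x_j=\sum_Ix^I_j$, so that
\begin{equation}\label{order}
\zeta\cdot x_j=-r_j\Big(\sum_Ix^I_j-2\Big)\,,\qquad 2(x^0_j-1)=(1+r_j)\Big(\sum_Ix^I_j-2\Big)\,.
\end{equation}
The second equation follows from the first because $\sum_Ix^I-\zeta\cdot x=2x^0$.

If $y_S$ were negative then all $x^I_S$ would be negative, and \eqref{cone} would give $Y'(y_S)>0$. Thus $y_S>0$ and $\sum_Ix^I_S<2$. The twist class, in which $P$ has the same sign at both poles \cite{FGS}, is therefore the case $y_N>0$, and then $\sum_Ix^I_N>2$. By \eqref{order} this implies $x^0_N>1>x^0_S$. The function
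\begin{equation}
H_0-y=y\Big(\frac1{x^0}-1\Big)
\end{equation}
is then negative at $y_N$ and positive at $y_S$. This is impossible, since its derivative is $-s\le0$. \emph{There are no hyperscalar spindles in the twist class.}

We are left with the anti-twist, $y_N<0<y_S$, for which we use the positive variables
\begin{equation}
a_I=-x^I_N\,,\qquad c_I=x^I_S\,,\qquad \alpha=-y_N\,,\qquad\beta=y_S\,.
\end{equation}
By \eqref{order} we have $|r_N|=|\zeta\cdot a|/(2+\sum_Ia_I)<1$, so $r_N=0$, as was already found in \cite{AGRR,AGPRR}. Writing $r=r_S$, the conditions at the poles are
\begin{equation}\label{polecon}
\sum_Ia_I+2=\frac b{n_N}\,,\qquad\zeta\cdot a=0\,,\qquad\sum_Ic_I=2-\frac b{n_S}\,,\qquad\zeta\cdot c=\frac{rb}{n_S}\,.
\end{equation}
Together with $a_I+c_I=b\p^I$ these give \eqref{data}, which proves (I).

\subsection{Localization and the Lagrange multiplier}

Define the horizon average
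\begin{equation}\label{average}
\tau\equiv\frac{\int_\Sigma\sinh^2\frac\rho2\ \ex^{(D-2)\lambda}\,\vol}{\int_\Sigma\ex^{(D-2)\lambda}\,\vol}=\frac{u(y_S)-u(y_N)}{\alpha+\beta}\,,\qquad\bar w_I\equiv1+\zeta_I\tau\,.
\end{equation}
At the two poles $H_I$ takes the values $\alpha/a_I$ and $\beta/c_I$, and $H=y^2$. With $\nu\equiv1/n_N$, the data at the poles therefore solve
\begin{align}
&a_I+c_I=b\p^I\,,\qquad \alpha^{d-2}=\prod_Ia_I\,,\qquad\beta^{d-2}=\prod_Ic_I\,,\label{sys1}\\
&\frac\beta{c_I}-\frac\alpha{a_I}=(\alpha+\beta)\bar w_I\,,\qquad \bar w\cdot a+2=b\nu\,.\label{sys2}
\end{align}
A solution of \eqref{sys1}, \eqref{sys2} will always mean one with $a_I,c_I,\alpha,\beta,b>0$. An anti-twist STU spindle gives a solution with $\tau=0$, while a hyperscalar spindle gives one with
\begin{equation}\label{goal}
\zeta\cdot a=0\,,\qquad\tau>0\,.
\end{equation}

The off-shell function of \cite{LA} is $\cS=(\alpha+\beta)/b$, with \eqref{sys1} imposed. Its variation at fixed $\p^I$ is
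\begin{equation}\label{vary}
(d-2)\,\dd\log\cS=2\,\dd\log b-\frac{b}{\alpha+\beta}\sum_I\Big(\frac\beta{c_I}-\frac\alpha{a_I}\Big)\dd\Big(\frac{a_I}b\Big)\,.
\end{equation}
The constraints \eqref{polecon} require $2\,\dd\log b=b\sum_I\dd(a_I/b)$ and $\sum_I\zeta_I\,\dd(a_I/b)=0$. The first equation of \eqref{sys2} is thus the condition for a constrained critical point, with Lagrange multiplier $\tau$. The extremization problem allows $\tau$ to have either sign, but \eqref{average} does not.

\section{Extremization}\label{sec:ext}

We now fix data obeying \eqref{data}. We first solve \eqref{sys1}, \eqref{sys2} at fixed $\tau$, with $|\tau|<1$, and only afterwards impose $\zeta\cdot a=0$.

\subsection{Solving at fixed multiplier}\label{sec:fixed}

Introduce $q_I=\bar w_I\p^I$, together with
\begin{gather}
\mu_N=\frac{\alpha}{b(\alpha+\beta)}\,,\qquad\mu_S=\frac{\beta}{b(\alpha+\beta)}\,,\qquad h=\mu_S-\mu_N\,,\nn\\
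U_I=\mu_N+\frac{\bar w_Ia_I}{b}\,,\qquad V_I=\mu_S-\frac{\bar w_Ic_I}{b}\,.
\end{gather}
For $D=5$ we add a fourth value of the index, with $q_3=0$, $U_3=\mu_N$ and $V_3=\mu_S$. Sums and products of $q_I,U_I,V_I$ then run over four values in both dimensions.

The first equation of \eqref{sys2} is equivalent to $U_IV_I=\mu_N\mu_S$, and also to $a_I/c_I=U_I/\mu_S$. Using the latter in $\prod_Ia_I/c_I=(\mu_N/\mu_S)^{d-2}$, the system becomes
\begin{equation}\label{UV}
U_I-V_I=q_I-h\,,\quad U_IV_I=\mu_N\mu_S\,,\quad\prod_IU_I=(\mu_N\mu_S)^2\,,\quad\sum_IU_I=\nu-2h\,.
\end{equation}
Conversely, a solution of \eqref{UV} with $\mu_N,\mu_S,U_I>0$ gives a solution of \eqref{sys1}, \eqref{sys2} with $b=1/(\mu_N+\mu_S)$. Indeed, $U-\mu_N\mu_S/U$ is increasing in $U$ and equals $-h$ at $U=\mu_N$, so $q_I>0$ implies $a_I,c_I>0$. One then defines $\alpha,\beta$ by \eqref{sys1}, and the third equation of \eqref{UV} gives $\alpha/\beta=\mu_N/\mu_S$.

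The pair $\mu_N,\mu_S>0$ is equivalent to $h\in\mathbb R$ and $\varepsilon=2\sqrt{\mu_N\mu_S}>0$. Writing $U_I=\frac\varepsilon2\ex^{\sigma_I}$ and $V_I=\frac\varepsilon2\ex^{-\sigma_I}$, we can put \eqref{UV} in the form
\begin{equation}
\varepsilon\sinh\sigma_I=q_I-h\,,\qquad\sum_I\sigma_I=0\,,\qquad\Psi\equiv\varepsilon\sum_I\cosh\sigma_I=2\nu-\sum_Iq_I\,.
\end{equation}
For each $\varepsilon$ the first two equations have a unique solution $h(\varepsilon)$, which lies between the smallest and the largest $q_I$. Along this solution
\begin{equation}
\frac{\dd\Psi}{\dd\varepsilon}=\sum_I\operatorname{sech}\sigma_I+\frac{(\sum_I\tanh\sigma_I)^2}{\sum_I\operatorname{sech}\sigma_I}>0\,,
\end{equation}
and $\Psi\to\infty$ as $\varepsilon\to\infty$.

To find the other limit, order the $q_I$ as $q_{(1)}\ge\dots\ge q_{(4)}$. As $\varepsilon\to0$ every limit point of $h$ lies in $[q_{(3)},q_{(2)}]$. Otherwise three of the $\sigma_I$ would have a common sign and modulus $\log(1/\varepsilon)+O(1)$, which the fourth could not cancel. Hence $\Psi\to q_{(1)}+q_{(2)}-q_{(3)}-q_{(4)}$. We conclude that \eqref{sys1}, \eqref{sys2} have a solution if and only if
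\begin{equation}\label{pairs}
q_I+q_J<\nu\qquad\text{for all }I\ne J\,.
\end{equation}
The solution is unique, and it is smooth in $\tau$ by the implicit function theorem. Since $\nu>\sum_I\p^I$, the condition \eqref{pairs} always holds near $\tau=0$.

\subsection{The entropy as a function of the multiplier}

Let $e_k$ denote the elementary symmetric polynomials in four variables. From \eqref{UV} we have $e_3(U)=\mu_N\mu_S\,e_1(V)$ and $e_2(U)=e_2(V)$, and also $e_1(V)=\nu-e_1(q)+2h$. Consider
\begin{align}
Z&\equiv\mu_S^{-2}\prod_I(U_I+\mu_S)=\mu_N^2+\mu_S^2+e_2(U)+\mu_Se_1(U)+\mu_Ne_1(V)\,,\nn\\
\tilde Z&\equiv\mu_N^{-2}\prod_I(U_I-\mu_N)=\mu_N^2+\mu_S^2+e_2(U)-\mu_Ne_1(U)-\mu_Se_1(V)\,.
\end{align}
These obey $Z>\tilde Z\ge0$. Since $(U_I-\mu_N)(U_I+\mu_S)=q_IU_I$, their product is $e_4(q)$. To find their sum we apply $e_2$ to $U_I-V_I=q_I-h$, which gives
\begin{equation}
2e_2(U)+4\mu_N\mu_S-e_1(U)e_1(V)=e_2(q)-3he_1(q)+6h^2\,.
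\end{equation}
Here $e_1(U)e_1(V)=\nu(\nu-e_1(q))+2he_1(q)-4h^2$. All dependence on $h$ then cancels, and
\begin{equation}\label{quadratic}
Z+\tilde Z=\nu\big(\nu-e_1(q)\big)+e_2(q)=\Theta(\tau)\,,\qquad Z\tilde Z=e_4(q)=\Pi(\tau)\,.
\end{equation}
So $Z$ is the function defined in \eqref{Zdef}.

Next, we have $\cS=\alpha/(b^2\mu_N)$ and $a_I=b\p^IU_I/(U_I+\mu_S)$. We substitute these into $\alpha^{d-2}=\prod_Ia_I$, noting that $U_3/(U_3+\mu_S)=b\mu_N$ when $D=5$. In both dimensions the result is
\begin{equation}\label{SZ}
\cS^{d-2}=\frac1{Z(\tau)}\prod_{I=0}^{d-1}\p^I\,.
\end{equation}
At $\tau=0$ this is the STU result, for which closed formulae were obtained in \cite{FGS,Couzens,AGPRR}.

Finally, differentiating $\bar w\cdot a/b+2/b=\nu$ gives $b\,\bar w\cdot\dd(a/b)=2\,\dd\log b-(\zeta\cdot a)\,\dd\tau$. Inserting this in \eqref{vary}, and using \eqref{SZ}, we obtain
\begin{equation}\label{envelope}
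\dot Z=-(\zeta\cdot a)\,Z\,,
\end{equation}
where an overdot denotes $\dd/\dd\tau$. The hyperscalar constraint is thus the statement that $Z$ is stationary.

\subsection{A unique maximum}\label{sec:max}

We need two bounds. Take any solution of \eqref{sys1}, \eqref{sys2} with $\tau\ge0$ and $\zeta\cdot a\le0$, where for now we do not assume that $\tau<1$. Then $a_0>a_i$ and $\bar w_0\le\bar w_i$, so \eqref{sys2} gives $c_0>c_i$. Hence
\begin{equation}\label{p0big}
\p^0>\p^i\qquad\text{for all }i\ge1\,.
\end{equation}
Moreover, $c_i=\beta a_i/[\alpha+(\alpha+\beta)(1+\tau)a_i]$ is a concave function of $a_i$. Jensen's inequality for three terms, with $a_3=c_3=0$ when $D=5$, gives $\beta/\sum_ic_i-\alpha/\sum_ia_i\ge\frac13(\alpha+\beta)(1+\tau)$. Subtracting the $I=0$ equation in \eqref{sys2}, we find
\begin{equation}
\frac{\alpha\ \zeta\cdot a}{a_0\sum_ia_i}-\frac{\beta\ \zeta\cdot c}{c_0\sum_ic_i}\ \ge\ \frac23(\alpha+\beta)(2\tau-1)\,.
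\end{equation}
Since $\zeta\cdot c=rb/n_S-\zeta\cdot a\ge0$, it follows that
\begin{equation}\label{half}
\tau\le\tfrac12\,,\qquad\text{with strict inequality if }\zeta\cdot a<0\,.
\end{equation}

Now assume \eqref{p0big}. For $0\le\tau\le\frac12$ we have $q_0+q_i\le\p^0+\p^i$ and $q_i+q_j<\p^0+\p^i+\p^j$. Thus \eqref{pairs} holds, and $Z$ is smooth on this whole interval. By \eqref{envelope} and \eqref{half}, $\dot Z(\frac12)\le0$.

We claim that $\ddot Z<0$ at every stationary point in $[0,\frac12]$. Set $\Gamma=\p^0E_1-E_2$, which is positive by \eqref{p0big}. Then
\begin{gather}
\dot\Theta=2E_2-r\gamma-2\Gamma\tau\,,\qquad\dot\Pi=2\p^0E_3(1+\tau)^2(1-2\tau)\,,\nn\\
\ddot\Pi=-12\p^0E_3\,\tau(1+\tau)\,,\qquad(Z-\tilde Z)\dot Z=Z\dot\Theta-\dot\Pi\,.\label{ders}
\end{gather}
At a stationary point $\dot\Theta=\dot\Pi/Z\ge0$. Because $\Theta$ is concave, this has two consequences. The first is that $2Z>\Theta(\tau)\ge\Theta(0)>\p^0E_1+E_2$. The second is that $\dot\Theta(0)\ge0$, so that
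\begin{equation}
2E_2\ge r\gamma=\nu(E_1-\p^0)\ge(E_1+\p^0)(E_1-\p^0)\,,
\end{equation}
and hence $(\p^0)^2\ge E_1^2-2E_2\ge\frac13E_1^2\ge E_2$. Using also $E_1^3\ge27E_3$, we get
\begin{equation}
2Z\Gamma>(\p^0E_1)^2-E_2^2\ge\tfrac23(\p^0E_1)^2\ge\tfrac{2}{3\sqrt3}\,\p^0E_1^3\ge6\sqrt3\,\p^0E_3\ge9\p^0E_3\,.
\end{equation}
On the other hand, differentiating the last equation of \eqref{ders} at a stationary point gives
\begin{equation}
(Z-\tilde Z)\ddot Z=-2Z\Gamma+12\p^0E_3\,\tau(1+\tau)\le-2Z\Gamma+9\p^0E_3<0\,.
\end{equation}
This proves the claim. Therefore $\dot Z$ has at most one zero in $[0,\frac12]$, and it has a zero $\tau_*\in(0,\frac12]$ if and only if $\dot Z(0)>0$.

The assumption \eqref{p0big} costs nothing, since it follows both from \eqref{goal} and from $\dot Z(0)>0$. We have shown that \emph{the equations \eqref{sys1}, \eqref{sys2}, \eqref{goal} have a solution if and only if $\dot Z(0)>0$. This solution is unique, and it has $Z(\tau_*)=Z_*>Z(0)$.}

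It remains to make the condition explicit. All quantities in this paragraph are evaluated at $\tau=0$. There $\dot\Pi=2Z\tilde Z$, so by \eqref{ders} the condition $\dot Z>0$ is equivalent to $\Lambda>\tilde Z$, where $\Lambda=E_2-\frac12r\gamma$. When it holds so does \eqref{p0big}, and then $\Lambda\le E_2<\frac12\Theta<Z$. Thus $\dot Z>0$ is equivalent to $\tilde Z<\Lambda<Z$. By \eqref{quadratic} this is the inequality $\Lambda(\Theta-\Lambda)>\Pi$, which is \eqref{criterion}.

\section{Existence and uniqueness}\label{sec:exist}

So far we know that \eqref{criterion} is necessary, and that it fixes the data at the poles. We now take the solution of \eqref{sys1}, \eqref{sys2}, \eqref{goal}, which also obeys \eqref{polecon} because of \eqref{data}. We show that exactly one hyperscalar spindle has these data.

\subsection{Splitting the spindle}\label{sec:split}

Normalize $u(y_N)=0$ and put $L=\tau(\alpha+\beta)>0$. Then necessarily
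\begin{equation}
H_I(y,u)=\frac\alpha{a_I}+\alpha+y+\zeta_Iu\,.
\end{equation}
We must find an increasing solution of \eqref{ode} that joins $(y,u)=(-\alpha,0)$ to $(\beta,L)$ through the region
\begin{equation}
\Omega=\{(y,u):\ Y>0\text{ and all }H_I>0\}\,.
\end{equation}
By \eqref{sys2} we have $H_I(\beta,L)=\beta/c_I$, so \eqref{sys1} shows that $Y$ vanishes at both endpoints. From \eqref{polecon},
\begin{equation}\label{grad}
(Y_y,Y_u)\big|_N=\frac{\alpha b}{n_N}\,(1,0)\,,\qquad(Y_y,Y_u)\big|_S=\frac{\beta b}{n_S}\,(-1,r)\,.
\end{equation}

The region $\Omega$ contains the following three segments.
\begin{enumerate}[(a)]
\item $u=0$, $-\alpha<y\le0$. Along this segment each $H_I$ increases and $y^2$ decreases.
\item $u=L$, $0\le y<\beta$. Here $H_I=y+\beta(1/c_I-1)$. We have $c_i<1$ by \eqref{sys2}, and $2c_0=\sum_Ic_I-\zeta\cdot c<2$ by \eqref{polecon}. So the $H_I$ are positive, and $\sum_Ix^I$ increases with $y$ up to the value $\sum_Ic_I<2$. Hence $\partial_y\log(H/y^2)=(\sum_Ix^I-2)/y$ is negative on $(0,\beta]$, and $H>y^2$ for $y<\beta$.
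\item $y=0$, $0\le u\le L$. Here $Y=H$, and the $H_I$ are linear in $u$ and positive at both ends.
\end{enumerate}
The same reasoning applies to the solution of \eqref{sys1}, \eqref{sys2} at $\tau=0$, where $L=0$ and \eqref{sys2} gives $c_I<1$ for every $I$. Then $u\equiv0$ is the known anti-twist STU spindle, which thus exists for all data \eqref{data}.

We cut the interval at $y=0$. On the northern half we use $(t,\eta)=(y+\alpha,u)$ and set $T=\alpha$, $\ell=0$. On the southern half we use $(t,\eta)=(\beta-y,L-u)$ and set $T=\beta$, $\ell=r$. On either half, \eqref{ode} becomes
\begin{equation}\label{halfode}
\frac{\dd\eta}{\dd t}=s\,,\qquad\frac{\dd s}{\dd t}=s(1+s)\,G(t,\eta)\,,\qquad G\equiv-\frac{Y_\eta}{Y}\,,
\end{equation}
for $0<t\le T$, with $\eta(0)=0$. For $s>0$ the second equation can be written in either of the forms
\begin{equation}\label{twoforms}
\dd\log v=G\,\dd t\,,\qquad\dd\log s=G\,\dd(t+\eta)\,.
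\end{equation}
We will use three properties.
\begin{enumerate}[(P1)]
\item At $(t,\eta)=(0,0)$ we have $H_I>0$, $Y=0$, $Y_t>0$ and $Y_\eta=-\ell\,Y_t$.
\item $\Omega$ contains $(0,T]\times\{0\}$ and $\{T\}\times[0,L]$.
\item Each slice of $\Omega$ at constant $t$ is an interval, on which $G$ is increasing in $\eta$.
\end{enumerate}
The first two restate \eqref{grad} and (a)--(c). For the third, $\log H=\sum_I\log H_I$ is concave in $\eta$, and $\log(H-y^2)$ is an increasing concave function of $\log H$. So $\log Y$ is concave in $\eta$.

\subsection{Solutions near a pole}\label{sec:near}

Write $s=t^\ell\hat s$ and $\eta=t^{\ell+1}\hat\eta$. By (P1),
\begin{equation}
Y=t\,\big[Y_t(0,0)+O(t)\big]\,,\qquad Y_\eta=-\ell\,Y_t(0,0)+O(t)\,,
\end{equation}
where each $O(t)$ is $t$ times a polynomial in $(t,\hat\eta)$. Therefore $G-\ell/t$ is smooth in $(t,\hat\eta)$ for small $t\ge0$ and bounded $\hat\eta$. Since $\ell$ is a non-negative integer, the function
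\begin{equation}
\Phi(t,\hat s,\hat\eta)\equiv\hat s\,\big[(1+t^\ell\hat s)\,G-\ell/t\big]
\end{equation}
is smooth as well. The solutions of \eqref{halfode} for which $\hat s$ is continuous at $t=0$ are those of
\begin{equation}\label{integral}
\hat s(t)=C+\int_0^t\Phi\big(t',\hat s(t'),\hat\eta(t')\big)\,\dd t'\,,\qquad\hat\eta(t)=\int_0^1\kappa^\ell\,\hat s(\kappa t)\,\dd\kappa\,.
\end{equation}
On a short interval the right hand side is a contraction in $\hat s$ in the supremum norm, uniformly for bounded $C$. For each $C\ge0$ there is thus a unique solution, and it depends continuously on $C$. If $\hat s$ is $k$ times continuously differentiable then so is $\hat\eta$, and \eqref{integral} gives one more derivative of $\hat s$. Hence the solution is smooth up to $t=0$.

We denote this solution by $(\eta_C,s_C)$, and continue it for as long as it stays in $\Omega$ with $s$ finite. It vanishes identically for $C=0$, and has $s_C>0$ when $C>0$ and $t>0$. By section \ref{sec:poles}, each half of a hyperscalar spindle is one of these solutions.

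\subsection{Shooting}\label{sec:shoot}

Let $\mathcal I$ be the set of $C\ge0$ for which the solution reaches $t=T$ with $\eta_C(T)\le L$. By (P2) and continuous dependence, $\mathcal I$ contains all sufficiently small $C$. We now show that $\mathcal I$ is a compact interval.

\paragraph{The solutions are ordered.} Let $C>C'>0$. The ratio $v_C/v_{C'}$ tends to a limit larger than one as $t\to0$. By \eqref{twoforms} and (P3), it is non-decreasing for as long as $\eta_C\ge\eta_{C'}$. There can therefore be no first time at which $s_C=s_{C'}$, and
\begin{equation}\label{ordered}
s_C>s_{C'}\,,\qquad\eta_C>\eta_{C'}\qquad\text{for }t>0\,.
\end{equation}
By (P2) and (P3), the region between $\eta=0$ and $\eta=\eta_C$ lies in $\Omega$. So the smaller solution exists wherever the larger one does, and $\mathcal I$ is an interval.

\paragraph{The slopes are bounded.} The function $G(t,0)$ is continuous on $(0,T]$, and equals $\ell/t+O(1)$ near zero. By (P3) there is then a constant $K_0$ with $G\ge-K_0$ along all of our solutions. By (P2) we can choose $t_0<T$ with $[t_0,T]\times[0,L]\subset\Omega$, and we enlarge $K_0$ so that $G\le K_0$ on this rectangle.

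For $C\in\mathcal I$, the mean value theorem gives a point $t_1\in[t_0,T]$ with $s_C(t_1)\le L/(T-t_0)$. Integrating the second form in \eqref{twoforms} from $t_1$, in both directions, we obtain
\begin{equation}\label{slope}
s_C(t)\le\frac{L}{T-t_0}\,\ex^{K_0(T+L)}\qquad\text{for }0\le t\le T\,,\quad C\in\mathcal I\,.
\end{equation}
If $\ell=0$ this bounds $C=s_C(0)$. If $\ell\ge1$, fix a positive $C'\in\mathcal I$. For larger $C\in\mathcal I$, the monotonicity of $v_C/v_{C'}$ gives $C/C'\le v_C(T)/v_{C'}(T)<1/v_{C'}(T)$. In both cases $C_*=\sup\mathcal I$ is finite.

\paragraph{The limit stays in $\Omega$.} Let $0<C_1<C_2<\cdots$ tend to $C_*$. By \eqref{ordered} and \eqref{slope}, the $\eta_{C_n}$ converge uniformly to a Lipschitz function $\eta_*\le L$. The point $(T,\eta_*(T))$ is in $\Omega$ by (P2). For $0<t<T$ the graph of $\eta_*$ has $H\ge y^2>0$, so all $H_I$ are positive on it.

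Suppose that $Y(t_*,\eta_*(t_*))=0$ for some $t_*\in(0,T)$. Then $H$ is smaller at this point than at $(t_*,0)$, and concavity of $\log H$ shows that $Y_\eta=\partial_\eta H<0$ there. Hence there are constants $K_1,K_2>0$, and numbers $\epsilon_n\to0$, such that
\begin{equation}
G\big(t,\eta_{C_n}(t)\big)\ge\frac{K_1}{\epsilon_n+K_2|t-t_*|}
\end{equation}
for large $n$ and for $t$ in a fixed neighbourhood of $t_*$. Here we used \eqref{slope} to bound $Y$ from above. Since $G\ge-K_0$ elsewhere, the integral of $G$ over $[t_*/2,T]$ tends to infinity with $n$. But by \eqref{twoforms} and \eqref{ordered} that integral equals
\begin{equation}
\log v_{C_n}(T)-\log v_{C_n}(t_*/2)\le-\log v_{C_1}(t_*/2)\,,
\end{equation}
which is a contradiction. So the graph of $\eta_*$ lies in $\Omega$ for $0<t\le T$. Together with \eqref{slope} and continuous dependence, this shows that $\eta_*=\eta_{C_*}$ and $C_*\in\mathcal I$.

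\medskip

If $\eta_{C_*}(T)$ were less than $L$, slightly larger values of $C$ would also lie in $\mathcal I$. Therefore $C\mapsto\eta_C(T)$ is a continuous increasing bijection from $[0,C_*]$ to $[0,L]$. On the half $j=N,S$ we can now write $s_C(T)=m_j(\eta_C(T))$, where $m_j$ is continuous and strictly increasing on $[0,L]$, with $m_j(0)=0$.

\subsection{Gluing and regularity}

The two halves join to form a solution of \eqref{ode} precisely when $u$ and $s$ match at $y=0$, which is a regular point of the equation. With $u_0=u(0)$, the condition is
\begin{equation}
m_N(u_0)=m_S(L-u_0)\,.
\end{equation}
The difference of the two sides is strictly increasing, negative at $u_0=0$ and positive at $u_0=L$. So there is exactly one solution, and it has $C>0$ on both halves. Any hyperscalar spindle has $0\le u\le L$ and must arise in this way, which proves uniqueness.

It remains to check that \eqref{local} is smooth at the poles. Near a pole, use $\sqrt t\,\ex^{\ii\phi/n_j}$ as a coordinate on the local cover. The functions $H_I$, $x^I$ and $Y/t$ are smooth in $t$, with $H_I$ and $Y/t$ positive, and \eqref{grad} gives the cone angle $2\pi/n_j$. The metric, the neutral scalars and the $F^I$ are therefore smooth on the cover. Next, $|z|$ is $t^{\ell/2}$ times a smooth positive function, and $D\theta=(\ell/n_j+O(t))\,\dd\phi$ by \eqref{polecon}. In a regular gauge $z$ is thus a smooth multiple of $(\sqrt t\,\ex^{\ii\phi/n_j})^\ell$. The spinor is checked in appendix \ref{app:local}. The fluxes are the prescribed ones, by \eqref{fluxarea} and \eqref{sys1}.

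This completes the proof of (II). Statement (IV) follows from \eqref{SZ} and section \ref{sec:max}.

\section{Hyperscalar modes and examples}\label{sec:modes}

\subsection{Relevant modes}

Consider an STU spindle, that is, a solution \eqref{local} with $s\equiv0$, in either the twist or the anti-twist class. The supersymmetric fluctuations of $z$ about it were studied in \cite{AGRR,AGPRR}. We rederive their masses in our variables.

Let $z$ be the product of $\mathsf f(y)\ex^{\ii\theta}$ with a field of mass $m$ on $AdS_{D-2}$. For a mode of definite angular momentum, $D\theta=(\zeta\cdot x+\delta)\,\dd\phi/b$ with $\delta$ a constant. The term in $\ex^{2\lambda}\mathcal V$ that is quadratic in $\rho$ follows from \eqref{pot}, and equals $\frac12g^2\rho^2(Y_u^2/H-2Y_u')$. The linearized equation of motion is then
\begin{equation}\label{KG}
4(Y\mathsf f')'-\frac HY(\zeta\cdot x+\delta)^2\,\mathsf f-\Big(\frac{Y_u^2}H-2Y_u'\Big)\mathsf f+\frac{m^2}{g^2}\,\mathsf f=0\,.
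\end{equation}
Since $H\,\zeta\cdot x=yY_u$, we have the identity $(Y_u+\delta y)^2-H(\zeta\cdot x+\delta)^2=Y(Y_u^2/H-\delta^2)$. It follows that \eqref{KG} is solved by the nodeless function with
\begin{equation}
2Y\mathsf f'=-(Y_u+\delta y)\,\mathsf f\,,\qquad m^2=g^2\delta(\delta+2)\,.
\end{equation}
Near a pole $\mathsf f^2\sim|y-y_j|^{r_j}$, where
\begin{equation}\label{delta}
\delta=-\zeta\cdot x_j-r_j\Big(\sum_Ix^I_j-2\Big)=2(x^0_j-1)-(1+r_j)\Big(\sum_Ix^I_j-2\Big)\,.
\end{equation}
The supersymmetric modes are those with $r_N,r_S\in\Z_{\ge0}$, and they have dimension $\Delta=(D-3)(1+\frac12\delta)$. A mode is relevant when $\Delta<D-3$, that is, when $\delta<0$.

In the twist class $\sum_Ix^I_N>2>\sum_Ix^I_S$, so \eqref{delta} gives $2(x^0_S-1)<\delta<2(x^0_N-1)$. The function $x^0=y/(y+k_0)$ must then be decreasing. This forces $k_0<0$ and $x^0>1$, and so $\delta>0$.

In the anti-twist class \eqref{delta} reads $\delta=\zeta\cdot a+r_N(2+\sum_Ia_I)$, which is positive if $r_N\ge1$. If $r_N=0$, the south pole gives $r_S=n_S\,\zeta\cdot\p$, so the mode exists exactly when the fluxes obey \eqref{data}. By \eqref{envelope} its dimension is
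\begin{equation}
\Delta=(D-3)\Big(1-\frac{\dot Z(0)}{2Z(0)}\Big)\,.
\end{equation}
It is relevant if and only if $\dot Z(0)>0$, which is \eqref{criterion}. This proves (III).

\subsection{Examples}

For $r=0$ the left hand side of \eqref{criterion} exceeds $4\p^0E_1E_2$, and $E_1E_2\ge E_3$. A solution therefore exists for all fluxes obeying \eqref{data}. This covers the Leigh--Strassler spindles of \cite{LS} and the mABJM spindles of \cite{Suh}, including every entry of table 1 of \cite{LA}.

In $D=5$ we have $Z=\Theta$. With $\p^I=p_I/(n_Nn_S)$, the criterion is simply
\begin{equation}
2p_1p_2>r\,n_Nn_S\,.
\end{equation}
For example, when $n_N=r=1$ the conditions \eqref{data} give $n_S=2(p_1+p_2)$, and a solution exists if and only if $p_1p_2>p_1+p_2$. In general, maximizing the quadratic $\Theta$ gives
\begin{equation}
c_{2d}=\frac{3\pi}{2G_5}\frac{p_0p_1p_2}{n_Nn_S}\bigg[n_Nn_S+p_0(p_1+p_2)+p_1p_2+\frac{(2p_1p_2-rn_Nn_S)^2}{4\,[p_0(p_1+p_2)-p_1p_2]}\bigg]^{-1}.
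\end{equation}
At $r=0$ we have $p_0=p_1+p_2=\frac12(n_S-n_N)$, and this reduces to the central charge found in \cite{LS,LA}.

In $D=4$, an example in \cite{LA} has $(n_N,n_S)=(3,15)$ and, in our orientation, $p_I=(6,3,2,1)$. Here $45^2\,\Theta=92+22\tau-25\tau^2$ and $45^4\,\Pi=36(1-\tau)(1+\tau)^3$. The maximum is at $\tau_*\approx0.436$, with $45^2Z_*\approx96.21$. Using $1/G_4=\frac{2\sqrt2}3N^{3/2}$, equation \eqref{answer} gives $S_{\rm BH}\approx0.04026\,N^{3/2}$, which is the value quoted there.

\section{Discussion}\label{sec:disc}

For the two hypermultiplet models of \cite{LA}, we have turned the extremization principle into a classification. A critical point with positive pole data and fluxes obeying \eqref{data} comes from a hyperscalar spindle exactly when its Lagrange multiplier is positive. There is at most one such critical point, and it comes from exactly one solution. The multiplier also gives information about the hyperscalar itself, which does not appear in the off-shell function. By \eqref{average} it is the horizon average of $\sinh^2\frac\rho2$.

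Our results concern the fixed points. We have not constructed the RG flow from the STU spindle to the hyperscalar spindle, nor a black hole or black string with the given horizon. The function $\cS(\tau)$ in \eqref{SZ} decreases monotonically from the first fixed point to the second, and its initial slope is set by the dimension of the relevant operator. It would be interesting to know whether it can be identified with a quantity defined along the flow.

We have also restricted attention to static, magnetically charged solutions. The argument of sections \ref{sec:near} and \ref{sec:shoot} uses only the concavity of $\log H$ and the properties (P1)--(P3). It may therefore extend to other prepotentials and gaugings, such as those of \cite{HS}, where the spindles are again known only numerically.

\appendix

\section{Reduction of the Killing spinors}\label{app}

\subsection{Killing spinor equations}

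We start from the equations on $\Sigma$ given in appendices A.3 and B.3 of \cite{LA}. The Killing spinors on $AdS_3$ and $AdS_2$ are taken there with opposite signs. This sign is flipped by reversing the orientation of $\Sigma$, which also flips the fluxes, and we use the $D=5$ choice in both dimensions. Let $F^I=F^I_{12}\vol$, $\gamma_3=-\ii\gamma_1\gamma_2$, and
\begin{equation}\label{Qdef}
f_I=\ex^{-\lambda}(X^I)^{-1}F^I_{12}\,,\qquad f=\sum_If_I\,,\qquad\cE=1-\tfrac12f\,,\qquad Q=g\sum_IA^I-sD\theta\,.
\end{equation}
The equations are
\begin{align}
\nabla_a\chi&=\tfrac12\big(\cE\gamma_a\gamma_3+\ii Q_a\big)\chi\,,\label{k1}\\
0&=\Big[\gamma^a\partial_a\lambda+\frac{\ex^\lambda W}{D-2}+\Big(1-\frac{f}{2(D-2)}\Big)\gamma_3\Big]\chi\,,\label{k2}\\
0&=\Big[\gamma^a\partial_a\varphi^i-2\ex^\lambda\partial_{\varphi^i}W+\sum_I\varsigma_{Ii}f_I\gamma_3\Big]\chi\,,\label{k3}\\
0&=\big[\gamma^aD_a\bar z-g\,\ex^\lambda(\zeta\cdot X)\,\bar z\big]\chi\,,\label{k4}
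\end{align}
where $D\bar z=\bar z\,(\dd\rho/\sinh\rho-\ii D\theta)$. Equation \eqref{k1} shows that $\chi^\dagger\chi$ is constant, and we set it to one. With $K_a=\chi^\dagger\gamma_a\chi$ and $\xi_a=-\ii\chi^\dagger\gamma_a\gamma_3\chi$, it also shows that $\xi$ is Killing and that $\dd P=-\cE K$.

Multiply \eqref{k2} by $2g$, and subtract \eqref{k3} contracted with $\varsigma_{Ii}$. This gives the equivalent set of $d$ equations
\begin{equation}\label{k5}
\Big[\gamma^a\partial_a\log H_I+2gw_I\frac{\sqrt H}{H_I}+(2g-f_I)\gamma_3\Big]\chi=0\,.
\end{equation}
For real coefficients, $(B_a\gamma^a+B_3\gamma_3+B_0)\chi=0$ is equivalent to $B_a=-B_0K_a$ and $B_3=-B_0P$. Thus \eqref{k5} says that
\begin{equation}\label{k6}
\dd H_I=-2gw_I\sqrt H\,K\,,\qquad f_I=2g(1-w_Ix^I)\,.
\end{equation}
Summing the second equation gives $\cE=g(w\cdot x-2)$. Differentiating $y=-P\sqrt H$, we then find
\begin{equation}\label{k7}
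\dd y=\sqrt H\,(\cE-g\,w\cdot x)\,K=-2g\sqrt H\,K\,,\qquad\dd H_I=w_I\,\dd y\,.
\end{equation}

\subsection{The local solution}\label{app:local}

Where $\xi\ne0$, take $\gamma_1,\gamma_2,\gamma_3$ to be the Pauli matrices. We choose the frame and gauge so that $\chi=(\cos\frac\vartheta2,\sin\frac\vartheta2)$, with $0<\vartheta<\pi$. Then $P=\cos\vartheta$, $K=\sin\vartheta\,e^1$, $\xi^\flat=\sin\vartheta\,e^2$ and $\sin^2\vartheta=Y/H$. The real and imaginary parts of \eqref{k1} are
\begin{equation}\label{k8}
\dd\vartheta=\cE e^1\,,\qquad Q=-\frac{\cE\,e^2}{\sin\vartheta}\,,\qquad\omega^{12}=Q\cos\vartheta\,.
\end{equation}
Given the first two equations, the third says that $e^1$ and $e^2/\sin\vartheta$ are closed. With \eqref{k7} we may therefore write
\begin{equation}\label{k9}
e^1=-\frac{\dd y}{2g\sqrt Y}\,,\qquad e^2=\frac{\sin\vartheta}{gb}\,\dd\phi\,,\qquad Q=\frac{2-w\cdot x}{b}\,\dd\phi\,.
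\end{equation}

Since $\gamma_1\chi$ and $\gamma_2\chi$ are linearly independent, \eqref{k4} determines $D\bar z$ as a multiple of $\bar z$. So $z$ vanishes either identically or nowhere on the connected set $\xi\ne0$. In the second case, solving the two components of \eqref{k4} gives
\begin{equation}\label{k10}
\frac{\dd\rho}{\sinh\rho}=\frac{g\,\ex^\lambda\zeta\cdot X}{\sin\vartheta}\,e^1=-\frac{Y_u}{2Y}\,\dd y\,,\qquad D\theta=-g\,\ex^\lambda(\zeta\cdot X)\cot\vartheta\,e^2=\frac{\zeta\cdot x}b\,\dd\phi\,,
\end{equation}
where $Y_u=H\sum_I\zeta_I/H_I$. Thus $s$ depends only on $y$. Defining $u$ by $u'=s$, equations \eqref{k6}, \eqref{k7}, \eqref{k9} and \eqref{k10} are \eqref{local} and \eqref{ode}. For the field strengths one uses $\dd x^I=(1-w_Ix^I)\,\dd y/H_I$.

Conversely, suppose that \eqref{local} and \eqref{ode} hold. Then $\dd D\theta=-g\,\zeta\cdot F$, and the expressions \eqref{Qdef} and \eqref{k9} for $Q$ have the same exterior derivative. The required gauge therefore exists locally, and the steps above can be reversed to give a Killing spinor. The Maxwell equations reduce to
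\begin{equation}
\dd(H_If_I)=g\,\zeta_I\sqrt H\sinh^2\!\rho\,*\!D\theta\,,
\end{equation}
with $*e^2=-e^1$. The left hand side is $-2g\zeta_I\,y\,\dd s$ and the right hand side is $2g\zeta_I\,y\,s(1+s)(Y_u/Y)\,\dd y$, so they hold by \eqref{ode}. The Einstein and scalar equations then follow from the integrability conditions of the Killing spinor equations, in the standard way \cite{BO,MO}.

Finally, consider the spinor at a pole of the solution built in section \ref{sec:exist}. One component of $\chi$ is a smooth non-zero function of $t$, and the other is $\sqrt t$ times a smooth function. By \eqref{polecon} and \eqref{k9}, $Q\to\dd\phi/n_j$. By \eqref{k8}, the connection $\frac\ii2(\omega^{12}\gamma_3-Q)$ then tends to zero on the first component and to $-\ii\,\dd\phi/n_j$ on the second. Passing to a regular frame and gauge multiplies the second component by $\ex^{-\ii\phi/n_j}$ and leaves the first unchanged. So $\chi$ is smooth on the local cover.

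\subsection{Vanishing R-symmetry vector}\label{app:zero}

Suppose that $\xi\equiv0$ and $z\not\equiv0$. Then $\gamma_3\chi=P\chi$ with $P=\pm1$, and $K=0$. By \eqref{k6} the $x^I$ are constant.

Separating the two chiralities in \eqref{k1} gives $w\cdot x=2$ and $(\nabla-\frac\ii2Q)\chi=0$. Since $sD\theta$ is a smooth global one-form, the second equation implies
\begin{equation}\label{ttwist}
\sum_I\p^I=P\Big(\frac1{n_N}+\frac1{n_S}\Big)\,.
\end{equation}
Separating the chiralities in \eqref{k4} gives $\zeta\cdot x=0$. Therefore $x^0=\sum_ix^i=1$, so that $P=-1$ and $x^I=\ex^\lambda X^I>0$. Now \eqref{k6} gives
\begin{equation}
g\sum_IF^I=2g^2\sum_Ix^I(1-w_Ix^I)\,\vol=2g^2(1+s)\Big(1-\sum_i(x^i)^2\Big)\vol\,.
\end{equation}
This has a positive integral, which contradicts \eqref{ttwist}.

\end{document}
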